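\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\U{\mathrm U}
\def\d{\mathrm d}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\pd{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\nm#1#2{\Vert #1\Vert_{C^{#2}}}
\title{$\U(1)$-invariant special Lagrangian 3-folds.\\
A short solution of the two Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
\label{s1}

A special Lagrangian 3-fold, or SL 3-fold, in $\C^3$ is a submanifold
calibrated by $\Re(\d z_1\wedge\d z_2\wedge\d z_3)$. Such submanifolds
minimize volume, and they supply local models for the fibrations which
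appear in Mirror Symmetry. A rich source of examples is the work of Joyce
\cite{J1,J2} on SL 3-folds preserved by the circle action
\begin{equation}
(z_1,z_2,z_3)\mapsto({\rm e}^{i\theta}z_1,{\rm e}^{-i\theta}z_2,z_3).
\label{action}
\end{equation}
Given $a\ne0$ and real functions $u,v$ on a domain $S$ in $\R^2$, put
\begin{equation}
\begin{split}
N=\bigl\{(z_1,z_2,z_3):\ &z_1z_2=v(x,y)+iy,\quad z_3=x+iu(x,y),\\
&|z_1|^2-|z_2|^2=2a,\quad(x,y)\in S\bigr\}.
\end{split}
\label{N}
\end{equation}
With subscripts denoting partial derivatives, $N$ is special Lagrangian
exactly when
\begin{equation}
u_x=v_y\quad\text{and}\quad v_x=-2\rho\,u_y,
\quad\text{where }\rho=(v^2+y^2+a^2)^{1/2}.
\label{CR}
\end{equation}
This system can be reduced to a single equation in two ways. We may write
$(u,v)=(f_y,f_x)$, or we may eliminate $u$. The resulting equations are
\begin{align}
P(f)&=(f_x^2+y^2+a^2)^{-1/2}f_{xx}+2f_{yy}=0,\label{P}\\
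Q(v)&=\bigl((v^2+y^2+a^2)^{-1/2}v_x\bigr)_x+2v_{yy}=0.\label{Q}
\end{align}

The main result of \cite{J1} is that the Dirichlet problem with
$C^{k+2,\al}$ data has a unique $C^{k+2,\al}$ solution, for \eqref{P} on
strictly convex domains \cite[Th.~7.6]{J1} and for \eqref{Q} on all domains
\cite[Th.~8.8]{J1}. The solutions depend continuously on the data and on $a$
\cite[Th.s 7.7 \& 8.9]{J1}. Our purpose is to give a simpler proof of these
four statements. They are contained in Theorems \ref{mainf} and \ref{mainv}
below.

In \cite{J1} the two problems are handled separately, and existence comes from
two nonlinear theorems in Gilbarg and Trudinger \cite{GT}. For $f$ this is
\cite[Th.~12.7]{GT} with a boundary refinement, which rests on estimates for
quasiconformal maps, the three point condition and a fixed point theorem.
For $v$ it is \cite[Th.~15.12]{GT}, which rests on the $n$-dimensional theory
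of gradient bounds and H\"older gradient estimates, and on the
Leray--Schauder method. Uniqueness for $v$ is obtained from an integral
identity over the set where one solution exceeds another, with real
analyticity invoked to control the boundary of this set. Continuous
dependence is stated with only an indication of proof. Beard \cite{Be} has
recently extended the theory to $\C^n$, keeping the same arguments.

We solve both problems by one argument, and quote no nonlinear existence
theorem or nonlinear estimate. The idea is to estimate the pair $(u,v)$
rather than the solution of either second-order equation. Each Dirichlet
condition says that along $\pd S$ the vector $(u,v)$, minus a known term,
lies on a prescribed line through the origin. The boundary values therefore
sweep out very little area, and Stokes' Theorem turns this into a H\"older
bound for $(u,v)$ on the whole of $S$. After that only linear theory is needed.

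Section \ref{s2} derives the equations, and \S\ref{s3} lists the results we
take from the literature. These are the maximum principle and linear Schauder
theory, together with the analyticity of smooth solutions, which is used only
for the assertion of analyticity itself. The proof occupies
\S\ref{s4}--\S\ref{s6}. In \S\ref{s4} one linear lemma gives both uniqueness
and local solvability. Section \ref{s5} proves the a priori estimate, and
\S\ref{s6} applies the continuity method.

Two points left open in \cite{J1} are settled along the way. The solutions
depend {\it smoothly} on the data, as Joyce expected. Also, we show in
\S\ref{s7} that the Dirichlet problem for $f$ is solvable on {\it nonconvex}
domains, a case set aside in \cite[\S7.3]{J1}. We do not consider the singular
case $a=0$, which is the subject of \cite{J2}.

The techniques have classical origins. The use of Stokes' Theorem to get a
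differential inequality for the Dirichlet integral is due to Morrey
\cite{Mo1} and Nirenberg \cite{Ni}, and also underlies \cite[Ch.~12]{GT}.
What we add is the boundary hypothesis \eqref{H2} below. It covers both
problems at once, and lets the argument run up to $\pd S$ with no change of
variables or reflection. The duality in Lemma \ref{linear} is Holmgren's
method. The affine barriers of \S\ref{s51} are the usual bounded slope
argument, noted in \cite[\S7.3]{J1}, and the barrier of \S\ref{s7} is of the
kind used by Bernstein and Serrin \cite{Se}, \cite[\S14.1]{GT}.

\section{Special Lagrangian geometry and the equations}
\label{s2}

We work with the same class of domains as \cite{J1}.

\begin{dfn} A {\it domain} is a compact region $S\subset\R^2$ with smooth
boundary $\pd S$ which is diffeomorphic to a closed disc. Its interior is
written $S^\circ$. It is {\it strictly convex} if it is convex and $\pd S$
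has nowhere vanishing curvature.
\end{dfn}

Throughout the paper $a$ is a nonzero real number. Let
$\omega=\frac i2\sum_j\d z_j\wedge\d\bar z_j$ and
$\Omega=\d z_1\wedge\d z_2\wedge\d z_3$. By Harvey and Lawson
\cite[Cor.~III.1.11]{HL}, a real 3-fold in $\C^3$ is special Lagrangian, for
some orientation, if and only if $\omega$ and $\Im\Omega$ vanish on it. The
next result is \cite[Prop.~4.1(b)]{J1}. We prove it from the quotient point
of view of \cite[\S4.2]{J1}. It serves only to interpret our theorems.

\begin{prop} If $S$ is a domain and $u,v\in C^1(S)$, then \eqref{N} is an
embedded $C^1$ $3$-fold with boundary. It is special Lagrangian if and only
if \eqref{CR} holds.
\label{geom}
\end{prop}

\begin{proof} Let $Z$ be the hypersurface $|z_1|^2-|z_2|^2=2a$. As $a\ne0$, the
functions $v+iy=z_1z_2$ and $x+iu=z_3$ make $Z$ a circle bundle over $\R^4$,
and $N$ is the part lying over the graph of $(u,v)$. On $Z$ we have
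$|z_1|^2=\rho+a$ and $|z_2|^2=\rho-a$, so
\[
\omega|_Z=\tfrac12\d\rho\wedge\d\arg(z_1z_2)+\d x\wedge\d u
=(2\rho)^{-1}\d v\wedge\d y+\d x\wedge\d u,
\]
first where $z_1z_2\ne0$ and then everywhere by continuity. The generator $X$
of \eqref{action} is nonzero and tangent to $N$, and
$\iota_X\Omega=i\,\d(z_1z_2)\wedge\d z_3$. Hence on $N$ the forms $\omega$ and
$\iota_X\Im\Omega$ equal $\d x\wedge\d y$ times $v_x/(2\rho)+u_y$ and
$u_x-v_y$, respectively.
\end{proof}

If $f\in C^2(S)$ solves \eqref{P}, then $(u,v)=(f_y,f_x)$ solves \eqref{CR}.
If $v\in C^2(S)$ solves \eqref{Q}, then the right hand side of
\begin{equation}
\d u=v_y\,\d x-(2\rho)^{-1}v_x\,\d y
\label{du}
\end{equation}
is closed. So \eqref{du} defines $u\in C^2(S)$ up to a constant, and
\eqref{du} is equivalent to \eqref{CR}.

As in \cite[\S7]{J1}, let $A(y,v)=\int_0^v(w^2+y^2+a^2)^{-1/2}\d w$. This
function is smooth in $y,v$ and $a\ne0$, with $A_v>0$, and
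\begin{equation}
P(f)=\bigl(A(y,f_x)\bigr)_x+2f_{yy},\qquad
Q(v)=\bigl(A(y,v)\bigr)_{xx}+2v_{yy}.
\label{div}
\end{equation}

\section{Background from analysis}
\label{s3}

\subsection{H\"older spaces}

Let $S$ be a domain, $k\ge0$ and $\al\in(0,1)$. We write $C^k(S)$ and
$C^{k,\al}(S)$ for the usual Banach spaces, $[\,\cdot\,]_\al$ for the H\"older
seminorm, and $\pd$ for the first derivative, measured in the Euclidean norm.
Composition with a smooth function, which may depend smoothly on parameters,
is a smooth operation on $C^{k,\al}(S)$. Using a collar and a cutoff function,
we extend each $\phi\in C^2(\pd S)$ to $\Phi\in C^2(S)$ with
$\nm\Phi2\le C\nm\phi2$, where $C$ depends only on $S$. The letter $\Phi$ will
always mean this extension.

Write $B_r(z)$ for the closed disc of radius $r$ about $z$. The following is
Morrey's Dirichlet growth lemma \cite[Th.~3.5.2]{Mo2}, with its standard proof.

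\begin{lem} Let $\be\in(0,1)$ and $W\in C^1(S,\R^2)$. If
$\int_{S\cap B_r(z)}|\pd W|^2\le M^2r^{2\be}$ for all $z\in S$ and $r>0$, then
$[W]_\be\le CM$, where $C$ depends only on $S$ and $\be$.
\label{morrey}
\end{lem}

\begin{proof} A diffeomorphism changes only the constants, so let $S$ be the
unit disc. Take $p,q\in S$ with $|p-q|=\delta>0$. The convex set
$D=S\cap B_\delta(p)$ has area at least $\pi\delta^2/4$. Let $\overline W$ be
the mean of $W$ on $D$. For $z\in D$, integrate $\pd W$ along the segments
from $z$ to the points of $D$ and average. With Cauchy--Schwarz this gives
\[
|W(z)-\overline W|\le\frac8{\pi\delta}\int_0^1t^{-2}
\int_{S\cap B_{2t\delta}(z)}|\pd W|\;\d t
\le CM\delta^\be\int_0^1t^{\be-1}\d t.
\]
Now take $z=p$ and $z=q$.
\end{proof}

\subsection{Linear elliptic operators}

Consider an operator $L=\sum a^{ij}\pd_i\pd_j+\sum b^i\pd_i+c$ whose
coefficients are continuous on $S$, with $(a^{ij})$ symmetric and positive
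definite. The {\it maximum principle} \cite[Th.~3.1]{GT} says that if $c=0$,
and $h\in C^0(S)\cap C^2(S^\circ)$ has $Lh=0$ in $S^\circ$, then $h$ takes its
greatest and least values on $\pd S$. We also need the following parts of
Schauder theory \cite[Th.s 6.17, 6.19, 6.15, 6.6 \& 8.33]{GT}.

\begin{thm} Suppose the coefficients of $L$ lie in $C^{k,\al}(S)$.
\begin{itemize}
\item[{\rm(a)}] If $h\in C^2(S)$, $Lh\in C^{k,\al}(S)$ and
$h|_{\pd S}\in C^{k+2,\al}(\pd S)$, then $h\in C^{k+2,\al}(S)$. The same holds
locally in $S^\circ$, with no boundary hypothesis.
\item[{\rm(b)}] If $0$ is the only $h\in C^2(S)$ with $Lh=0$ and $h|_{\pd S}=0$,
then $h\mapsto(Lh,h|_{\pd S})$ is an isomorphism
$C^{k+2,\al}(S)\to C^{k,\al}(S)\times C^{k+2,\al}(\pd S)$.
\item[{\rm(c)}] If $h\in C^{2,\al}(S)$ and $Lh=0$, then
$\nm h{2,\al}\le C\bigl(\nm h0+\nm{h|_{\pd S}}{2,\al}\bigr)$.
\item[{\rm(d)}] If $h\in C^2(S)$, $a^{ij}\in C^1(S)$ and
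$\sum\pd_i(a^{ij}\pd_jh)=0$, then
$\nm h{1,\al}\le C\bigl(\nm h0+\nm{h|_{\pd S}}{1,\al}\bigr)$.
\end{itemize}
Here $C$ depends only on $S$, $\al$, a positive lower bound for $(a^{ij})$,
and a $C^{0,\al}$ bound for $a^{ij},b^i,c$ in {\rm(c)}, or for the $a^{ij}$
alone in {\rm(d)}.
\label{schauder}
\end{thm}

Finally, a smooth solution of a quasilinear elliptic equation with real
analytic coefficients is real analytic \cite[\S5.7--\S5.8]{Mo2}.

\section{Uniqueness and local solvability}
\label{s4}

For a positive function $\la$ on a domain $S$, define
\[
P_\la h=(\la h_x)_x+2h_{yy}\quad\text{and}\quad
Q_\la h=(\la h)_{xx}+2h_{yy}.
\]
We take $\la\in C^1(S)$ in the first case and $\la\in C^2(S)$ in the second.

\begin{lem} Let $h\in C^2(S)$ vanish on $\pd S$. If $P_\la h=0$ or
$Q_\la h=0$, then $h=0$.
\label{linear}
\end{lem}

\begin{proof} For $P_\la$ this is the maximum principle. Suppose $Q_\la h=0$.
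By the maximum principle and Theorem \ref{schauder}(b), there is
$\zeta\in C^2(S)$ with $\la\zeta_{xx}+2\zeta_{yy}=h$ and $\zeta|_{\pd S}=0$.
Integrate by parts twice. Each boundary term has a factor $h$ or $\zeta$, so
\[
\int_Sh^2=\int_Sh\,(\la\zeta_{xx}+2\zeta_{yy})=\int_S\zeta\,Q_\la h=0.
\qedhere
\]
\end{proof}

To treat the two problems together, let $F$ stand for either $P$ or $Q$, and
consider
\begin{equation}
F(g)=0\ \text{ in }S,\qquad g|_{\pd S}=\phi.
\label{D}
\end{equation}

\begin{prop} Let $S$ be a domain, $k\ge0$ and $\al\in(0,1)$.
\begin{itemize}
\item[{\rm(a)}] Problem \eqref{D} has at most one solution in $C^2(S)$.
\item[{\rm(b)}] The set of $(\phi,a)\in C^{k+2,\al}(\pd S)\times(\R\setminus\{0\})$
for which \eqref{D} has a solution $g\in C^{k+2,\al}(S)$ is open, and on this
set $(\phi,a)\mapsto g$ is smooth.
\end{itemize}
\label{open}
\end{prop}

\begin{proof} For functions $w,w'$ on $S$ we have
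$A(y,w)-A(y,w')=\la(w-w')$, where
\[
\la=\int_0^1A_v\bigl(y,w'+t(w-w')\bigr)\d t
\]
is positive and as differentiable as $w,w'$. Take $(w,w')=(g_x,g'_x)$ if $F=P$,
and $(w,w')=(g,g')$ if $F=Q$. Then \eqref{div} gives
$F(g)-F(g')=F_\la(g-g')$, and Lemma \ref{linear} proves (a).

The map $(g,a)\mapsto(F(g),g|_{\pd S})$ is smooth from
$C^{k+2,\al}(S)\times(\R\setminus\{0\})$ to
$C^{k,\al}(S)\times C^{k+2,\al}(\pd S)$. Its derivative in $g$ is
$h\mapsto(F_\la h,h|_{\pd S})$, with $\la=A_v(y,w)$. The coefficients of
$F_\la$ lie in $C^{k,\al}(S)$, so this is an isomorphism by Lemma \ref{linear}
and Theorem \ref{schauder}(b). The Implicit Function Theorem and (a) now
give (b).
\end{proof}

\section{A priori estimates}
\label{s5}

From now on $\la$ means $1/\rho$, where $v=f_x$ in the case of \eqref{P}.
Once a solution is fixed, \eqref{P} and \eqref{Q} become the linear equations
\begin{equation}
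\la f_{xx}+2f_{yy}=0\quad\text{and}\quad(\la v_x)_x+2v_{yy}=0.
\label{frozen}
\end{equation}

\subsection{Consequences of the maximum principle}
\label{s51}

\begin{lem} Let $S$ be a domain. If $v\in C^2(S)$ solves \eqref{Q}, then $|v|$
is greatest on $\pd S$. If $f\in C^{2,\al}(S)$ solves \eqref{P}, then each of
$|f|,|f_x|,|f_y|$ is greatest on $\pd S$.
\label{max}
\end{lem}

\begin{proof} For $v$ and $f$, use \eqref{frozen}. In the second case
$\la\in C^{1,\al}(S)$, so $f\in C^3(S^\circ)$ by Theorem \ref{schauder}(a).
Differentiating \eqref{CR} shows that $v=f_x$ and $u=f_y$ satisfy
$(\la v_x)_x+2v_{yy}=0$ and $u_{xx}+2(\rho u_y)_y=0$ in $S^\circ$. The maximum
principle applies to both.
\end{proof}

The next lemma is the only step which involves convexity.

\begin{lem} Let $S$ be strictly convex, and let $f\in C^{2,\al}(S)$ solve
\eqref{P} with $f|_{\pd S}=\phi$. Then $\nm f1\le C\nm\phi2$, where $C$ depends
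only on $S$.
\label{convex}
\end{lem}

\begin{proof} For $p\in\pd S$ with inward unit normal $n(p)$, let
$\ell_p(q)=n(p)\cdot(q-p)$. The ratio $\ell_p(q)/|q-p|^2$ is positive for
distinct $p,q\in\pd S$, and extends continuously to $p=q$ as half the
curvature. So it is at least some $c>0$.

Let $T$ be the first order Taylor polynomial of $\Phi$ at $p$, and
$M=\nm\Phi2/c$. Then $|f-T|\le M\ell_p$ on $\pd S$. Affine functions satisfy
the first equation of \eqref{frozen}, so by the maximum principle
$|f-T|\le M\ell_p$ on $S$. Both sides vanish at $p$, and hence
$|\pd f(p)-\pd\Phi(p)|\le M$. Now apply Lemma \ref{max}.
\end{proof}

\subsection{A H\"older estimate from Stokes' Theorem}

For $X,Y\in\R^2$ write $X\times Y=X_1Y_2-X_2Y_1$. The following proposition is
the heart of the proof.

\begin{prop} Let $S$ be a domain and $K\ge1$. Suppose $W\in C^1(S,\R^2)$ satisfies
\begin{gather}
|\pd W|^2\le K(\det\pd W+K)\quad\text{in }S,\label{H1}\\
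|W(p)\times W(q)|\le K|p-q|\quad\text{for all }p,q\in\pd S.\label{H2}
\end{gather}
Then $[W]_\be\le C$, where $\be=1/(2\pi K)$ and $C$ depends only on $S$ and $K$.
\label{stokes}
\end{prop}

\begin{proof} Fix $z\in S$, write $B_r=B_r(z)$, and set
$E(r)=\int_{S\cap B_r}|\pd W|^2$. Then $E$ is Lipschitz. For almost every $r$
we have $E'(r)=\int_{S\cap\pd B_r}|\pd W|^2\d s$, and $\pd B_r$ is transverse
to $\pd S$ by Sard's Theorem. For such $r$, Stokes' Theorem gives
\begin{equation}
2\int_{S\cap B_r}\det\pd W=\int_{\pd S\cap B_r}W\times\d W
+\int_{S\cap\pd B_r}W\times\d W.
\label{St}
\end{equation}
(This holds for smooth $W$, and so for $C^1$ maps by approximation.)

Letting $q\to p$ in \eqref{H2} shows that $|W\times\d W/\d s|\le K$ along
$\pd S$. As $\pd S\cap B_r$ has length at most $Cr$, the first term on the
right of \eqref{St} is at most $Cr$.

The set $S\cap\pd B_r$ is the whole circle, or a finite union of arcs with
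ends on $\pd S$. On an arc $\gamma$ from $p$ to $q$, we use \eqref{H2} to get
\begin{align*}
\int_\gamma W\times\d W&=\int_\gamma\bigl(W-W(p)\bigr)\times\d W+W(p)\times W(q)\\
&\le\Bigl(\int_\gamma|\pd W|\,\d s\Bigr)^2+K\,{\rm length}(\gamma).
\end{align*}
For the whole circle the same holds with $p=q$. Summing over the arcs and
using Cauchy--Schwarz, the second term on the right of \eqref{St} is at most
$2\pi rE'(r)+2\pi Kr$.

Now integrate \eqref{H1} over $S\cap B_r$, whose area is at most $Cr$. We obtain
\begin{equation}
E(r)\le\pi K\,rE'(r)+Cr,\quad\text{and so}\quad
\bigl(r^{-2\be}E(r)\bigr)'\ge-Cr^{-2\be}.
\label{ode}
\end{equation}
At $R=1+\mathop{\rm diam}S$ the circle misses $S$, so the first inequality
gives $E(R)\le C$. As $2\be<1$, integrating the second from $r$ to $R$ gives
$E(r)\le Cr^{2\be}$ for $r\le R$. This persists for $r>R$, where $E$ is
constant. Lemma \ref{morrey} completes the proof.
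\end{proof}

\subsection{Estimates in $C^{2,\al}$}

\begin{prop} Let $S$ be a domain, $\al\in(0,1)$ and $B>0$. Let
$g\in C^{2,\al}(S)$ solve \eqref{D} with $\nm\phi{2,\al}\le B$. If $F=P$,
assume also that $\nm g1\le B$. Then $\nm g{2,\al}\le C$, where $C$ depends
only on $S,a,\al$ and $B$.
\label{apriori}
\end{prop}

\begin{proof} All constants below depend only on $S,a,\al,B$. Let $w=(u,v)$ be
the solution of \eqref{CR} attached to $g$ in \S\ref{s2}. We have $|g|,|v|\le B$,
by hypothesis if $F=P$ and by Lemma \ref{max} if $F=Q$. Thus
$|a|\le\rho\le C$. By \eqref{CR},
\[
\det\pd w=u_x^2+2\rho u_y^2\quad\text{and}\quad
|\pd w|^2=2u_x^2+(1+4\rho^2)u_y^2\le\Bigl(2\rho+\frac1{2\rho}\Bigr)\det\pd w.
\]
So $|\pd w|^2\le K_0\det\pd w$ for a constant $K_0$. Define
\[
W=w-(\Phi_y,\Phi_x)\ \text{ if }F=P,\qquad W=w-(0,\Phi)\ \text{ if }F=Q.
\]
Then $|\pd W-\pd w|\le C$, and therefore
\[
|\pd W|^2\le2K_0\det\pd w+C\le2K_0\det\pd W+C|\pd W|+C.
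\]
Absorbing the term $C|\pd W|$ gives \eqref{H1} for all large $K$.

We check \eqref{H2}. If $F=Q$ then $W_2=0$ on $\pd S$, so
$W(p)\times W(q)=0$. If $F=P$ then $g-\Phi$ vanishes on $\pd S$, so its gradient
there is a bounded multiple of the unit normal $n$. Hence
\[
|W(p)\times W(q)|\le C|n(p)\times n(q)|\le C|p-q|.
\]

Proposition \ref{stokes} now bounds $[W]_\be$, and we may decrease $\be$ so that
$\be\le\al$. Consequently $v$ and $\la$ are bounded in $C^{0,\be}$, and $\la$ is
bounded away from zero. If $F=Q$, then Theorem \ref{schauder}(d) bounds $v$,
and hence $\la$, in $C^{1,\be}$. In either case the relevant equation of
\eqref{frozen}, written out in nondivergence form, has coefficients bounded
in $C^{0,\be}$. So Theorem \ref{schauder}(c) bounds $g$ in $C^{2,\be}$. The
coefficients are then bounded in $C^1$, and a second application of (c)
bounds $g$ in $C^{2,\al}$.
\end{proof}

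\section{The Dirichlet problems for $f$ and $v$}
\label{s6}

We can now prove the main results.

\begin{thm} Suppose $S$ is a strictly convex domain, $k\ge0$ and $\al\in(0,1)$.
Given $a\ne0$ and $\phi\in C^{k+2,\al}(\pd S)$, exactly one $f\in C^2(S)$
satisfies \eqref{P} and $f|_{\pd S}=\phi$. It belongs to $C^{k+2,\al}(S)$ and is
real analytic in $S^\circ$, and $\nm f1\le C\nm\phi2$ with $C$ depending only
on $S$. The map $(\phi,a)\mapsto f$ is smooth from
$C^{k+2,\al}(\pd S)\times(\R\setminus\{0\})$ to $C^{k+2,\al}(S)$.
\label{mainf}
\end{thm}

\begin{thm} Suppose $S$ is any domain, $(x_0,y_0)\in S$, $k\ge0$ and
$\al\in(0,1)$. Given $a\ne0$ and $\phi\in C^{k+2,\al}(\pd S)$, exactly one
$v\in C^2(S)$ satisfies \eqref{Q} and $v|_{\pd S}=\phi$, and exactly one $u$
with $u(x_0,y_0)=0$ completes it to a solution of \eqref{CR}. Both functions
belong to $C^{k+2,\al}(S)$ and are real analytic in $S^\circ$. The map
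$(\phi,a)\mapsto(u,v)$ is smooth from
$C^{k+2,\al}(\pd S)\times(\R\setminus\{0\})$ to $C^{k+2,\al}(S)^2$.
\label{mainv}
\end{thm}

\begin{proof}[Proof of both theorems] Uniqueness of $f$ and $v$ is Proposition
\ref{open}(a). For existence, let $I$ be the set of $t\in[0,1]$ such that some
$g_t\in C^{2,\al}(S)$ satisfies $F(g_t)=0$ and $g_t|_{\pd S}=t\phi$. Then $0\in I$,
with $g_0=0$, and $I$ is open in $[0,1]$ by Proposition \ref{open}(b). By Lemma
\ref{convex} and Proposition \ref{apriori}, the $g_t$ are bounded in
$C^{2,\al}(S)$. So every sequence of them has a subsequence converging in
$C^2(S)$ to a limit in $C^{2,\al}(S)$, and $I$ is closed. Thus $1\in I$, and
$g=g_1$ solves \eqref{D}.

If $g\in C^{j+2,\al}(S)$, then the corresponding equation of \eqref{frozen} has
coefficients in $C^{j+1,\al}(S)$. By Theorem \ref{schauder}(a) and induction,
$g\in C^{k+2,\al}(S)$. In the same way $g$ is smooth in $S^\circ$, and hence real
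analytic there. Smooth dependence on $(\phi,a)$ is Proposition \ref{open}(b),
and the bound on $\nm f1$ is Lemma \ref{convex}.

Lastly, $u$ is found by integrating \eqref{du} from $(x_0,y_0)$. The right hand
side of \eqref{du} is real analytic in $S^\circ$, and depends smoothly in
$C^{k+1,\al}$ on $(\phi,a)$. The claims about $u$ follow.
\end{proof}

By Proposition \ref{geom}, each solution defines a compact, nonsingular,
$\U(1)$-invariant SL 3-fold with boundary. In Theorem \ref{mainf} the boundary
condition is that $v\,\d x+u\,\d y$ restricts to $\d\phi$ on $\pd S$. In
Theorem \ref{mainv} it is that $\Re(z_1z_2)=\phi$ over $\pd S$.

\section{The Dirichlet problem for $f$ on nonconvex domains}
\label{s7}

This section is not needed for the theorems of \cite{J1}. We remove the
convexity hypothesis by finding a substitute for Lemma \ref{convex}. This is
possible because $\rho$ is bounded below and grows only linearly in $\pd f$.

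\begin{lem} Let $S$ be any domain, and let $f\in C^{2,\al}(S)$ solve \eqref{P}
with $f|_{\pd S}=\phi$ and $\nm\phi2\le B$. Then $\nm f1\le C$, where $C$
depends only on $S,a$ and $B$.
\label{nonconvex}
\end{lem}

\begin{proof} Put $h=f-\Phi$. By Lemma \ref{max}, $|h|\le m$ for some $m$
depending only on $S$ and $B$. Fix $\psi\in C^\infty(S)$ with $\psi>0$ in
$S^\circ$, and with $\psi=0$ and $\pd\psi\ne0$ on $\pd S$. Choose
$\epsilon\in(0,1]$ so that $|\pd\psi|\ge\epsilon$ wherever $\psi\le\epsilon$. For
$\nu\ge1$, define
\[
G={\rm e}^{\nu h}-1-\kappa\psi,\quad\text{where }\kappa=\nu{\rm e}^{\nu m}/\epsilon.
\]

Suppose $G$ has a positive maximum. As $G=0$ on $\pd S$, this occurs at an
interior point. There $\kappa\psi<{\rm e}^{\nu m}$, so $\psi<\epsilon$ and
$|\pd\psi|\ge\epsilon$. Also $\pd h=\tau\,\pd\psi$, where
$\tau=\kappa{\rm e}^{-\nu h}/\nu\ge1$, and thus $|a|\le\rho\le C\tau$. Let
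$L=\pd_x^2+2\rho\,\pd_y^2$, so that $Lf=0$. At the maximum,
\[
0\ge\frac{LG}{\nu{\rm e}^{\nu h}}=\nu(h_x^2+2\rho h_y^2)-L\Phi-\tau L\psi
\ge\bigl(\nu\epsilon^2\min(1,2|a|)-C\bigr)\tau^2,
\]
where $C$ depends on $S,a,B$ but not on $\nu$. Fix $\nu$ large enough to make
this impossible. Then $G\le0$ on $S$, so $\nu h\le\kappa\psi$.

Since $-f$ also solves \eqref{P}, we get $|h|\le\kappa\psi/\nu$. This bounds
$\pd h$ on $\pd S$, and Lemma \ref{max} finishes the proof.
\end{proof}

Using Lemma \ref{nonconvex} in place of Lemma \ref{convex} in \S\ref{s6}, we obtain:

\begin{thm} Theorem \ref{mainf} holds on every domain $S$, with the estimate
$\nm f1\le C\nm\phi2$ replaced by that of Lemma \ref{nonconvex}.
\end{thm}

\end{document}
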